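\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathscr{C}}
\newcommand{\oC}{\overline{\mathscr{C}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Fib}{\mathit{Fib}}
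\newcommand{\Cof}{\mathit{Cof}}
\newcommand{\wFib}{w\mathit{Fib}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\LLP}{\mathrm{LLP}}
\newcommand{\RLP}{\mathrm{RLP}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\CoCone}{\mathrm{CoCone}}
\newcommand{\col}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\begin{document}

\title[Model structures from twin cotorsion pairs]{Model structures from twin cotorsion pairs in extriangulated categories, beyond Hovey's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $((\cS,\cT),(\cU,\cV))$ be any twin cotorsion pair on any extriangulated category. We classify, up to having the same weak equivalences, the model structures whose cofibrant objects form $\cU$, whose fibrant objects form $\cT$, and in which both cores are trivial. They correspond bijectively to the functorially finite subcategories $\cJ$ of $\cT\cap\cU$ which contain the cores, and modulo which the reflection onto $\cT$ commutes with the coreflection onto $\cU$. The homotopy category is $(\cT\cap\cU)/\cJ$. This contains the correspondence of Nakaoka and Palu between Hovey twin cotorsion pairs and admissible model structures, and requires neither Hovey's condition, nor the equality of the cores, nor weak idempotent completeness. Hearts of $t$-structures and stable module categories of arbitrary Artin algebras are among the resulting homotopy categories.
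\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Preliminaries}

Cotorsion pairs were linked to model structures by Hovey \cite{Ho} on abelian categories, by Gillespie \cite{G1} on exact categories, and by Yang \cite{Y} on triangulated categories. Nakaoka and Palu \cite[Section~5]{NP} unified these results. On an extriangulated category satisfying their Condition~(WIC), a form of weak idempotent completeness, they showed that admissible model structures correspond bijectively to the twin cotorsion pairs $\cP=((\cS,\cT),(\cU,\cV))$ which satisfy \emph{Hovey's condition}
\[ \Cone(\cV,\cS)=\CoCone(\cV,\cS). \]
To our knowledge, this is still the most general form of the correspondence for two cotorsion pairs; see for instance \cite[Theorem~2.14]{ZZ}.

Hovey's condition is restrictive. It forces the two cores $\cS\cap\cT$ and $\cU\cap\cV$ to coincide, and it fails for the twin cotorsion pair which cuts out a nonzero heart of a $t$-structure. It is needed because admissibility prescribes all cofibrations and fibrations. In this article we prescribe only the objects. We call a model structure \emph{compatible} with $\cP$ if $\cU$ is its class of cofibrant objects, $\cT$ is its class of fibrant objects, and the objects in the two cores are trivial.

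Put $\cZ=\cT\cap\cU$. We call a functorially finite subcategory $\cJ$ of $\cZ$ a \emph{nucleus} if it contains both cores. The ideal quotient by $\cJ$ carries a coreflection $\omega$ onto $\cU/\cJ$ and a reflection $\sigma$ onto $\cT/\cJ$. We say that $\cJ$ is \emph{commuting} if the canonical morphism $\sigma\omega\to\omega\sigma$ is invertible. Our main result, Theorem~\ref{ThmMain}, holds for every twin cotorsion pair on every extriangulated category, and says the following.
\begin{enumerate}
\item[(1)] In any compatible model structure, the trivial objects of $\cZ$ form a commuting nucleus $\cJ$. The weak equivalences are the morphisms inverted by $\sigma\omega$, and the homotopy category is $\cZ/\cJ$.
\item[(2)] Every commuting nucleus arises in this way, from exactly one compatible model structure of an explicit shape, which we call \emph{standard}.
\end{enumerate}
The admissible model structure of \cite{NP} is the case where Condition~(WIC) holds, $\cP$ satisfies Hovey's condition, and $\cJ$ is the common core. Outside this case the homotopy category need not be triangulated.

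Let us describe the closest earlier work, and what we borrow from it. For twin cotorsion pairs with equal cores on a triangulated category, the morphism $\sigma\omega\to\omega\sigma$ was introduced by Nakaoka \cite{Na}. In the same setting, Li \cite{Li1,Li2} realized the quotient of $\cZ$ by the core as a localization, by a method which bypasses model structures. Henry \cite{He} observed that a structure which is both a left and a right semi-model structure can fail to be a Quillen model structure because it has two different classes of weak equivalences. The necessity of our commutation condition is of the same nature. The idea of factorizing a morphism by pushing out along a coreflection, or pulling back along a reflection, goes back to \cite{BF,CHK}. Gao, Yang and Zhang \cite{GYZ} recently used it to classify certain \emph{orthogonal} model structures by pairs of a reflective and a coreflective subcategory. Their construction uses genuine pushouts and pullbacks, and has no nonzero trivial fibrant-cofibrant objects. Model structures with homotopy category $\C/\cJ$ in which every object is fibrant and cofibrant are due to Beligiannis \cite{Be}. Finally, Lu and Zhang \cite{LZ} computed the homotopy category of any given model structure on a weakly idempotent complete additive category. The main new point here is the existence statement (2).

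In Section~\ref{section_Cot}, we construct the factorizations attached to one cotorsion pair. Commuting nuclei are introduced in Section~\ref{section_Nuc}, and the correspondence is proved in Section~\ref{section_Model}. In Section~\ref{section_Hovey}, we recover the model structures of \cite{NP}, and construct them without Condition~(WIC). In Section~\ref{section_Ex}, we show that every nucleus is commuting as soon as one of the two cotorsion pairs is hereditary, and we give an example where commutation fails. We also show that a single cotorsion pair with contravariantly finite core yields a model structure, without the heredity assumed in \cite{BR,CLZ,HZZZ}.

Throughout, $(\C,\E,\mathfrak{s})$ is an extriangulated category in the sense of \cite[Definition~2.12]{NP}. Subcategories are full, additive, and closed under isomorphisms and retracts, except for those of the form $\Cone(\cX,\cY)$ or $\CoCone(\cX,\cY)$. A model structure is a triple $(\Fib,\Cof,\W)$ satisfying the 2-out-of-3, retract, lifting and factorization axioms. As in \cite{NP}, no limits or colimits are required to exist. An object $X$ is \emph{trivial} if $0\to X$ belongs to $\W$.

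\section{Cotorsion pairs and factorizations}\label{section_Cot}

\subsection{Terminology in an extriangulated category}

\begin{definition}
Let $\cX\subseteq\C$ be a subcategory.
\begin{enumerate}
\item[(1)] An \emph{$\cX$-inflation} is an inflation with cone in $\cX$. An \emph{$\cX$-deflation} is a deflation with cocone in $\cX$.
\item[(2)] A morphism $f$ is \emph{$\cX$-epic} if $\C(X,f)$ is surjective for all $X\in\cX$. It is \emph{$\cX$-monic} if $\C(f,X)$ is surjective for all $X\in\cX$.
\item[(3)] If $A\to B\to C$ is a conflation, we call $B$ an \emph{extension of $C$ by $A$}.
\end{enumerate}
\end{definition}

We write $i\pitchfork p$ if every commutative square $pa=bi$ has a \emph{filler}, namely a morphism $h$ with $hi=a$ and $ph=b$. For a class $\mathcal{K}$ of morphisms, $\LLP(\mathcal{K})$ and $\RLP(\mathcal{K})$ denote the classes defined by the left and right lifting properties against $\mathcal{K}$. They are closed under compositions, finite direct sums and retracts. We will often use the \emph{retract argument}: if $f=pi$ and $f\pitchfork p$, then $f$ is a retract of $i$, and dually.

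The following statements and their duals hold in any extriangulated category.

\begin{fact}\label{FactE}
Let $A\xrightarrow{x}B\xrightarrow{y}C\overset{\delta}{\dashrightarrow}$ be an $\E$-triangle.
\begin{enumerate}
\item[(1)] {\rm(\cite[Corollary~3.12]{NP})} For any $X\in\C$, the sequence
\[ \C(C,X)\to\C(B,X)\to\C(A,X)\to\E(C,X)\to\E(B,X)\to\E(A,X) \]
is exact. In particular, $a\colon A\to X$ factors through $x$ if and only if $a_*\delta=0$.
\item[(2)] {\rm((ET4) and \cite[Lemma~3.13]{NP})} For any conflation $D\to A\xrightarrow{u}A'$, there are an $\E$-triangle $A'\xrightarrow{x'}B'\to C\overset{u_*\delta}{\dashrightarrow}$ and a conflation $D\to B\xrightarrow{w}B'$ such that $wx=x'u$, and this square is a weak pushout. In particular, a composition of two inflations is an inflation, whose cone is an extension of the second cone by the first.
\item[(3)] {\rm(\cite[Proposition~3.15]{NP})} For any conflation $D\to B_1\to C$, there are conflations $A\to M\to B_1$ and $D\to M\to B$ such that the composition $A\to M\to B$ equals $x$.
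\item[(4)] {\rm(\cite[Proposition~1.20]{LN})} Let $f\colon A\to D$ be any morphism, and let $D\xrightarrow{d}E\xrightarrow{e}C$ realize $f_*\delta$. Then there is $g\colon B\to E$ with $eg=y$ such that
\[ A\xrightarrow{\col{-f\\ x}}D\oplus B\xrightarrow{[d\ g]}E \]
is a conflation. In particular, $\col{f\\ x}$ is an inflation with cone $E$, and $E$ is an extension of $C$ by $D$.
\end{enumerate}
\end{fact}

A \emph{cotorsion pair} is a pair $(\cU,\cV)$ of subcategories such that $\E(\cU,\cV)=0$, and such that every object is both the codomain of a $\cV$-deflation from an object of $\cU$, and the domain of a $\cU$-inflation to an object of $\cV$. Its \emph{core} is $\cU\cap\cV$.

\begin{fact}\label{FactCP}{\rm(\cite[Remark~4.6 and Lemma~4.9]{NP})}
For a cotorsion pair $(\cU,\cV)$, both $\cU$ and $\cV$ are extension-closed. Any morphism from an object of $\cU$ to an object of $\cV$ factors through an object of $\cU\cap\cV$.
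\end{fact}

\subsection{Lifting properties}

\begin{lemma}\label{LemLift}
Let $A\xrightarrow{i}B\xrightarrow{y}C\overset{\delta}{\dashrightarrow}$ be an $\E$-triangle, and let $p\colon X\to Y$ be a morphism such that $\C(C,p)$ is surjective.
\begin{enumerate}
\item[(1)] A commutative square $pa=bi$ has a filler if $a$ factors through $i$.
\item[(2)] Let $e\colon A\to A'$ be any morphism, and let $A'\xrightarrow{i'}B'\to C$ realize $e_*\delta$. If $i\pitchfork p$, then $i'\pitchfork p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $a=hi$. Since $(b-ph)i=0$, we have $b-ph=cy$ for some $c\colon C\to Y$. Write $c=pc'$. Then $h+c'y$ is a filler.

(2) Choose $e'\colon B\to B'$ with $e'i=i'e$. Given $pa=bi'$, the square $p(ae)=(be')i$ has a filler, so that $a_*e_*\delta=0$. Hence $a$ factors through $i'$, and (1) applies to $i'$.
\end{proof}

The next lemma is \cite[Propositions~5.14 and 5.15]{NP}. We include the argument, to make clear that it needs no further hypothesis.

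\begin{lemma}\label{LemWFS}
Let $(\cU,\cV)$ be a cotorsion pair. Then $i\pitchfork p$ for any $\cU$-inflation $i$ and any $\cV$-deflation $p$, and every morphism is a composition $pi$ of such morphisms. Consequently, the left lifting property against all $\cV$-deflations characterizes the retracts of $\cU$-inflations, and dually.
\end{lemma}
\begin{proof}
Let $i$ be the inflation of an $\E$-triangle with extension $\delta\in\E(U,A)$, where $U\in\cU$. Since $\E(U,\cV)=0$, the map $\C(U,p)$ is surjective and $\E(U,p)$ is injective. If $pa=bi$, then $p_*a_*\delta=b_*i_*\delta=0$. Thus $a_*\delta=0$, and Lemma~\ref{LemLift}~(1) gives a filler.

Let $f\colon A\to B$ be any morphism, and take an inflation $v\colon A\to V$ with $V\in\cV$. Then $\col{f\\ v}$ is an inflation. Apply Fact~\ref{FactE}~(3) to it and to a $\cV$-deflation from an object of $\cU$ to its cone. This writes $\col{f\\ v}$ as a $\cU$-inflation $A\to M$ followed by a $\cV$-deflation $M\to B\oplus V$. The composition $M\to B\oplus V\to B$ is again a $\cV$-deflation. The last assertion follows by the retract argument.
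\end{proof}

\subsection{Associated adjoint functors}\label{section_Adj}

In the rest of this section, $(\cU,\cV)$ is a cotorsion pair and $\cJ$ is a subcategory satisfying $\cU\cap\cV\subseteq\cJ\subseteq\cU$. We put $\oC=\C/\cJ$, and denote the image of a morphism $f$ by $\overline{f}$. Remark that $X\cong0$ in $\oC$ if and only if $X\in\cJ$.

\begin{definition}\label{DefEquiv}
A morphism $f$ is a \emph{$\cU$-equivalence} if $\oC(U,\overline{f})$ is bijective for all $U\in\cU$.
\end{definition}

\begin{lemma}\label{LemVdef}
Any $\cV$-deflation $p\colon X\to Y$ is a $\cU$-epic $\cU$-equivalence.
\end{lemma}
\begin{proof}
It is $\cU$-epic since $\E(\cU,\cV)=0$. Let $g\colon U\to X$ with $U\in\cU$ satisfy $pg=ba$, where $b\colon J\to Y$ and $J\in\cJ$. Write $b=pb'$. Then $g-b'a$ factors through the cocone of $p$, hence through $\cU\cap\cV$ by Fact~\ref{FactCP}. Thus $\overline{g}=0$.
\end{proof}

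For each $X\in\C$, we fix a $\cV$-deflation $u_X\colon\omega X\to X$ with $\omega X\in\cU$. By Lemma~\ref{LemVdef}, this defines an additive functor $\omega\colon\oC\to\cU/\cJ$, right adjoint to the inclusion, with counit $\overline{u}$. A morphism is a $\cU$-equivalence if and only if it is inverted by $\omega$.

\begin{lemma}\label{LemKer}
Let $K\xrightarrow{x}X\xrightarrow{p}Y$ be a conflation in which $p$ is $\cU$-epic. Then there is a $\cV$-deflation $e\colon K\oplus\omega Y\to X$ satisfying $pe=[0\ u_Y]$.
\end{lemma}
\begin{proof}
Let $V\to\omega Y\xrightarrow{u_Y}Y\overset{\lambda}{\dashrightarrow}$ be an $\E$-triangle. Since $u_Y$ factors through $p$, axiom (ET3)$^{\mathrm{op}}$ gives $k\colon V\to K$ such that the given conflation realizes $k_*\lambda$. Take $e=[x\ g]$ as in Fact~\ref{FactE}~(4).
\end{proof}

\subsection{Elementary cofibrations}

\begin{definition}
An \emph{elementary cofibration} is a $\cJ$-monic $\cU$-inflation whose domain belongs to $\cU$. Its codomain then belongs to $\cU$ as well.
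\end{definition}

\begin{lemma}\label{LemElem}
If $i\colon A\to B$ is an elementary cofibration and $p$ is a $\cU$-epic $\cU$-equivalence, then $i\pitchfork p$.
\end{lemma}
\begin{proof}
Let $pa=bi$. Since $B\in\cU$, we can write $b=ph$. Then $p(a-hi)=0$, so $a-hi$ factors through $\cJ$ because $A\in\cU$. As $i$ is $\cJ$-monic, $a-hi$ factors through $i$, and so does $a$. Lemma~\ref{LemLift}~(1) applies.
\end{proof}

\begin{proposition}\label{PropStep}
Assume that $\cJ$ is covariantly finite in $\cU$. For any $f\colon A\to B$, there is a commutative diagram
\begin{equation}\label{DiagStep}
\xymatrix{
\omega A\ar[r]^{i'}\ar[d]_{u_A}&B'\ar[d]_{w}\ar[dr]^{q}&\\
A\ar[r]_{i}&P\ar[r]_{p}&B
}
\end{equation}
with $f=pi$, which has the following properties.
\begin{itemize}
\item[{\rm (i)}] $i'$ is an elementary cofibration, in an $\E$-triangle $\omega A\xrightarrow{i'}B'\to C\overset{\delta}{\dashrightarrow}$.
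\item[{\rm (ii)}] There is an $\E$-triangle $A\xrightarrow{i}P\to C\overset{(u_A)_*\delta}{\dashrightarrow}$.
\item[{\rm (iii)}] $w$, $q$ and $p$ are $\cU$-epic $\cU$-equivalences.
\end{itemize}
Moreover, $i$ has the left lifting property against all $\cU$-epic $\cU$-equivalences.
\end{proposition}
\begin{proof}
Choose $g\colon\omega A\to\omega B$ with $u_Bg=fu_A$, a left $\cJ$-approximation $j\colon\omega A\to J$, and a $\cU$-inflation $v\colon\omega A\to I$ with $I\in\cV$. Then $I\in\cU\cap\cV\subseteq\cJ$. Put
\[ B'=\omega B\oplus J\oplus I,\qquad i'=\col{g\\ j\\ v},\qquad q=[u_B\ 0\ 0]. \]
By Fact~\ref{FactE}~(4), $i'$ is an inflation whose cone is an extension of $\Cone(v)$ by $\omega B\oplus J$, and so belongs to $\cU$. It is $\cJ$-monic because $j$ is. This shows (i). The morphism $q$ is a $\cU$-epic $\cU$-equivalence satisfying $qi'=fu_A$.

Apply Fact~\ref{FactE}~(2) to $i'$ and $u_A$. We obtain $i$ as in (ii) and a $\cV$-deflation $w$, which form a weak pushout square. Hence there is $p$ with $pi=f$ and $pw=q$. Since $w$ is a $\cU$-epic $\cU$-equivalence by Lemma~\ref{LemVdef}, (iii) follows. The last assertion follows from Lemmas~\ref{LemElem} and \ref{LemLift}~(2).
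\end{proof}

\begin{remark}\label{RemDual}
The duals of the above apply to a cotorsion pair $(\cS,\cT)$ and a subcategory $\cJ$ with $\cS\cap\cT\subseteq\cJ\subseteq\cT$. A \emph{$\cT$-equivalence} is a morphism $f$ such that $\oC(\overline{f},T)$ is bijective for all $T\in\cT$. Any $\cS$-inflation is a $\cT$-monic $\cT$-equivalence. Fixing $\cS$-inflations $t_X\colon X\to\sigma X$ with $\sigma X\in\cT$, we obtain a left adjoint $\sigma\colon\oC\to\cT/\cJ$ of the inclusion.

If $\cJ$ is contravariantly finite in $\cT$, then the dual of Proposition~\ref{PropStep} factorizes any morphism as $pg$, where
\begin{itemize}
\item[-] $g$ is a $\cT$-monic $\cT$-equivalence,
\item[-] $p$ is a $\cT$-deflation with the right lifting property against all $\cT$-monic $\cT$-equivalences.
\end{itemize}
\end{remark}

\section{Commuting nuclei}\label{section_Nuc}

In this section and the next two, $\cP=((\cS,\cT),(\cU,\cV))$ is a \emph{twin cotorsion pair}. This means that $(\cS,\cT)$ and $(\cU,\cV)$ are cotorsion pairs with $\E(\cS,\cV)=0$, or equivalently with $\cS\subseteq\cU$ and $\cV\subseteq\cT$. We put $\cZ=\cT\cap\cU$.

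\begin{definition}
A \emph{nucleus} of $\cP$ is a subcategory $\cJ\subseteq\cZ$ which is functorially finite in $\cZ$ and contains both $\cS\cap\cT$ and $\cU\cap\cV$.
\end{definition}

Fix a nucleus $\cJ$. By extension-closedness, we have $\sigma U\in\cZ$ for $U\in\cU$, and $\omega T\in\cZ$ for $T\in\cT$. Since $t_U$ is $\cT$-monic, $\cJ$ is covariantly finite in $\cU$. Dually, it is contravariantly finite in $\cT$. Thus all the results of Section~\ref{section_Cot} are available, and we have two functors $\sigma\omega,\ \omega\sigma\colon\oC\to\cZ/\cJ$.

\begin{definition}
We denote by $\W^i$ the class of morphisms in $\C$ inverted by $\sigma\omega$, and by $\W^f$ the class of those inverted by $\omega\sigma$.
\end{definition}

\begin{remark}\label{RemW}
The following statements, and their duals for $\W^f$, are immediate.
\begin{enumerate}
\item[(1)] $\W^i$ satisfies the 2-out-of-3 condition and is closed under retracts.
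\item[(2)] $\W^i$ contains all $\cU$-equivalences.
\item[(3)] A morphism between objects of $\cU$ belongs to $\W^i$ if and only if it is a $\cT$-equivalence.
\item[(4)] A morphism $f$ in $\cZ$ belongs to $\W^i$ if and only if $\overline{f}$ is invertible.
\end{enumerate}
\end{remark}

For $X\in\C$, lift $t_Xu_X$ along $u_{\sigma X}$, and extend the result along $t_{\omega X}$. This gives a morphism $m_X\colon\sigma\omega X\to\omega\sigma X$ in $\cZ$, which can be chosen independently of $\cJ$, satisfying
\begin{equation}\label{EqMu}
u_{\sigma X}\circ m_X\circ t_{\omega X}=t_X\circ u_X.
\end{equation}
By the two adjunctions, this equality determines $\mu_X=\overline{m}_X$ uniquely. Hence $\mu\colon\sigma\omega\Rightarrow\omega\sigma$ is a natural transformation (cf.\ \cite[Section~3]{Na}).

\begin{proposition}\label{PropComm}
The following are equivalent.
\begin{enumerate}
\item[(1)] $\mu$ is a natural isomorphism.
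\item[(2)] $\W^i=\W^f$.
\item[(3)] Any $\cS$-inflation with codomain in $\cZ$ belongs to $\W^i$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(1)\Rightarrow(2)$ is clear. $(2)\Rightarrow(3)$ holds since $\cS$-inflations are $\cT$-equivalences.

$(3)\Rightarrow(1)$ Let $X\in\C$. The dual of Fact~\ref{FactE}~(2), applied to $u_{\sigma X}$ and $t_X$, gives a $\cV$-deflation $e\colon X'\to X$ and an $\cS$-inflation $j\colon X'\to\omega\sigma X$ with $u_{\sigma X}j=t_Xe$. Since $e$, $u_{\sigma X}$ and $j$ belong to $\W^i$, so does $t_X$. Then (\ref{EqMu}) and Remark~\ref{RemW} show $m_X\in\W^i$, which means that $\mu_X$ is invertible.
\end{proof}

\begin{definition}
The nucleus $\cJ$ is \emph{commuting} if it satisfies these conditions. In this case we put $\W_{\cJ}=\W^i=\W^f$.
\end{definition}

By (2), this notion is self-dual and does not depend on the choices made. Remark that $\cZ$ itself is always a commuting nucleus, for which $\W_{\cZ}$ consists of all morphisms.

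\section{Bijective correspondence with model structures}\label{section_Model}

\begin{definition}\label{DefCompatible}
Let $\cM$ be a model structure on $\C$.
\begin{enumerate}
\item[(1)] We denote by $\cJ_{\cM}$ the subcategory of objects which are cofibrant, fibrant and trivial.
\item[(2)] $\cM$ is \emph{compatible} with $\cP$ if its cofibrant objects form $\cU$, its fibrant objects form $\cT$, and $\cJ_{\cM}$ contains $\cS\cap\cT$ and $\cU\cap\cV$.
\item[(3)] A compatible model structure is \emph{standard} if its acyclic fibrations are exactly the retracts of the $\cU$-epic deflations whose cocone is trivial and fibrant.
\end{enumerate}
\end{definition}

\subsection{From compatible model structure to commuting nucleus}

The first lemma does not involve the extriangulated structure. Related statements, under stronger assumptions on $\C$, can be found in \cite[Chapter~VII]{BR} and \cite{LZ}.

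\begin{lemma}\label{LemModel}
Let $\cM$ be any model structure on $\C$, with cofibrant objects $\cU$ and fibrant objects $\cT$. Put $\cJ=\cJ_{\cM}$, and define $\cU$-equivalences and $\cT$-equivalences by means of $\oC=\C/\cJ$ as before.
\begin{enumerate}
\item[(1)] $\cJ$ is covariantly finite in $\cU$ and contravariantly finite in $\cT$.
\item[(2)] Acyclic fibrations are $\cU$-equivalences, and acyclic cofibrations are $\cT$-equivalences.
\item[(3)] A morphism $f$ in $\cT\cap\cU$ is a weak equivalence if and only if $\overline{f}$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (2), we only show the first half.

(1) For $U\in\cU$, factorize $U\to0$ as a cofibration $j\colon U\to J_U$ followed by an acyclic fibration. Then $J_U\in\cJ$. For any $J\in\cJ$, the morphism $J\to0$ is an acyclic fibration. Hence $j$ is a left $\cJ$-approximation.

(2) An acyclic fibration $p\colon X\to Y$ is $\cU$-epic by the lifting axiom. Let $g\colon U\to X$ with $U\in\cU$ be such that $pg$ factors through $\cJ$. Then $pg=bj$ for some $b\colon J_U\to Y$. A filler of this square shows that $g$ factors through $J_U$.

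(3) Write $f=pi$, with an acyclic cofibration $i$ and a fibration $p\colon M\to Y$. Then $M\in\cT\cap\cU$, and $\overline{i}$ is invertible by (2) and Yoneda's lemma. If $f$ is a weak equivalence, then $p$ is acyclic, and $\overline{p}$ is invertible for the same reason.

Conversely, suppose that $\overline{p}$ is invertible. There is $s_0\colon Y\to M$ with $ps_0=\id+ba$, where the domain $J$ of $b$ belongs to $\cJ$. As $0\to J$ is an acyclic cofibration, we can write $b=pb'$. Then $s=s_0-b'a$ is a section of $p$. The idempotent $e=\id-sp$ vanishes in $\oC$, so $e=dc$ with $c\colon M\to J'$ and $J'\in\cJ$. The morphisms
\[ M\xrightarrow{\col{p\\ c}}Y\oplus J'\xrightarrow{[s\ \,ed]}M \]
compose to $sp+e^2=\id$, and $p\circ[s\ \,ed]=[1\ 0]$. They exhibit $p$ as a retract of the acyclic fibration $[1\ 0]\colon Y\oplus J'\to Y$. Thus $p$ and $f$ are weak equivalences.
\end{proof}

\begin{proposition}\label{PropNec}
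If $\cM=(\Fib,\Cof,\W)$ is compatible with $\cP$, then $\cJ=\cJ_{\cM}$ is a commuting nucleus, and $\W=\W_{\cJ}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{LemModel}~(1), $\cJ$ is a nucleus. For any $f\colon A\to B$, the factorization and lifting axioms give a commutative diagram
\[
\xymatrix{
A\ar[d]_{f}&A'\ar[l]\ar[r]\ar[d]&A''\ar[d]^{f''}\\
B&B'\ar[l]\ar[r]&B''
}
\]
with $A',B'\in\cU$ and $A'',B''\in\cZ$, where the arrows pointing to the left are acyclic fibrations and those pointing to the right are acyclic cofibrations. By Lemma~\ref{LemModel}~(2) and Remark~\ref{RemW}~(2),(3), all horizontal arrows belong to $\W^i$, as well as to $\W$. Therefore Lemma~\ref{LemModel}~(3) gives
\[ f\in\W\ \Leftrightarrow\ f''\in\W\ \Leftrightarrow\ \overline{f''}\text{ is invertible}\ \Leftrightarrow\ f\in\W^i. \]
Dually we have $\W=\W^f$.
\end{proof}

\subsection{From commuting nucleus to compatible model structure}

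In this subsection, $\cJ$ is a commuting nucleus and $\W=\W_{\cJ}$. Thus $\W$ contains both the $\cU$-equivalences and the $\cT$-equivalences. An object $X$ is trivial if and only if $\sigma\omega X\cong0$ in $\oC$.

\begin{definition}\label{DefClasses}
We define the following classes of morphisms.
\begin{enumerate}
\item[(1)] $\wFib$ consists of the $\cU$-epic $\cU$-equivalences which have the right lifting property against all $\cS$-inflations.
\item[(2)] $\Cof=\LLP(\wFib)$.
\item[(3)] $\Fib$ consists of the morphisms which have the right lifting property against all $\cS$-inflations and all elementary cofibrations in $\W$.
\end{enumerate}
We put $\cM_{\cJ}=(\Fib,\Cof,\W)$.
\end{definition}

All these classes are closed under retracts.

\begin{lemma}\label{LemTriv}
$\ $
\begin{enumerate}
\item[(1)] For a $\cU$-epic $\cT$-deflation $p\colon X\to Y$ with cocone $K$, we have
\[ p\in\W\ \Leftrightarrow\ K\text{ is trivial}\ \Leftrightarrow\ p\in\wFib. \]
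\item[(2)] An elementary cofibration $i\colon A\to B$ in $\W$ is a $\cT$-monic $\cT$-equivalence, and its cone $C$ is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{LemKer}, we have $pe=[0\ u_Y]\colon K\oplus\omega Y\to Y$, where $e$ and $u_Y$ are $\cU$-equivalences. Hence $p\in\W$ if and only if $\sigma\omega K\cong0$, while $p$ is a $\cU$-equivalence if and only if $\omega K\cong0$. These conditions agree, because $\omega K\in\cZ$. The lifting property in Definition~\ref{DefClasses}~(1) holds by Lemma~\ref{LemWFS}.

(2) By Remark~\ref{RemW}~(3), $i$ is a $\cT$-equivalence. So any morphism from $A$ to an object of $\cT$ is the sum of one which factors through $i$ and one which factors through $\cJ$. The latter also factors through $i$, which is $\cJ$-monic. Thus $i$ is $\cT$-monic. The dual of Lemma~\ref{LemKer} gives an $\cS$-inflation $e\colon B\to C\oplus\sigma A$ with $ei=\col{0\\ t_A}$. Since $e,i,t_A\in\W$, the inclusion $\sigma A\to C\oplus\sigma A$ belongs to $\W$. This shows $\sigma\omega C\cong0$.
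\end{proof}

\begin{proposition}\label{PropwFib}
$\Fib\cap\W=\wFib$.
\end{proposition}
\begin{proof}
Lemma~\ref{LemElem} shows $\wFib\subseteq\Fib\cap\W$. Conversely, let $f\colon A\to B$ belong to $\Fib\cap\W$, and take the diagram (\ref{DiagStep}). Since $qi'=fu_A$, the elementary cofibration $i'$ belongs to $\W$. Hence there is $h\colon B'\to A$ with $hi'=u_A$ and $fh=q$. As $q$ is $\cU$-epic, so is $f$. For $U\in\cU$, the map $\oC(U,\overline{h})$ is surjective by the first equality, and injective by the second. Thus $h$ is a $\cU$-equivalence, and so is $f$.
\end{proof}

\begin{proposition}\label{PropFactor1}
Any morphism $f$ can be written as $f=rc$, where $c\in\Cof$, and $r$ is a $\cT$-deflation belonging to $\wFib$. If $f\in\W$, we can take $c\in\LLP(\Fib)\cap\W$.
\end{proposition}
\begin{proof}
Write $f=pi$ as in Proposition~\ref{PropStep}. By Lemma~\ref{LemWFS}, we can write $p=rj$ with an $\cS$-inflation $j$ and a $\cT$-deflation $r$. Put $c=ji$.

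Since $p$ is $\cU$-epic, so is $r$. We have $p\in\W^i$ and $j\in\W^f$. Because $\cJ$ is commuting, it follows that $r\in\W$. Thus $r\in\wFib$ by Lemma~\ref{LemTriv}~(1). We have $i\in\Cof$ by Proposition~\ref{PropStep}, and $j\in\Cof$ by definition. Hence $c\in\Cof$.

Suppose $f\in\W$. Then $c\in\W$, and the elementary cofibration $i'$ in (\ref{DiagStep}) belongs to $\W$. By Lemma~\ref{LemTriv}~(2), its cone $C$ is trivial, so that $0\to C$ is also an elementary cofibration in $\W$. Thus any $g\in\Fib$ satisfies $i'\pitchfork g$, and $\C(C,g)$ is surjective. Lemma~\ref{LemLift}~(2) gives $i\pitchfork g$. Since $j\pitchfork g$ by definition, we obtain $c\in\LLP(\Fib)$.
\end{proof}

\begin{proposition}\label{PropFactor2}
Any morphism $f$ is a composition of a morphism in $\LLP(\Fib)\cap\W$ followed by a morphism in $\Fib$.
\end{proposition}
\begin{proof}
Write $f=pg$ as in Remark~\ref{RemDual}. Both the $\cS$-inflations and, by Lemma~\ref{LemTriv}~(2), the elementary cofibrations in $\W$ are $\cT$-monic $\cT$-equivalences. Hence $p\in\Fib$. Since $g\in\W$, Proposition~\ref{PropFactor1} gives $g=rc$ with $c\in\LLP(\Fib)\cap\W$ and $r\in\wFib\subseteq\Fib$. Then $f=(pr)c$ is as desired.
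\end{proof}

\begin{proposition}\label{PropSuff}
$\cM_{\cJ}$ is a standard model structure compatible with $\cP$, and $\cJ_{\cM_{\cJ}}=\cJ$.
\end{proposition}
\begin{proof}
The 2-out-of-3 and retract axioms hold by Remark~\ref{RemW}~(1) and Definition~\ref{DefClasses}. Since $\LLP(\Fib)\subseteq\Cof$, the factorization axiom follows from Propositions~\ref{PropwFib}, \ref{PropFactor1} and \ref{PropFactor2}. Proposition~\ref{PropwFib} also shows that $\Cof$ lifts against $\Fib\cap\W$. If $f\in\Cof\cap\W$, write $f=rc$ with $r\in\wFib$ and $c\in\LLP(\Fib)$ by Proposition~\ref{PropFactor1}. Then $f$ is a retract of $c$, so $f\in\LLP(\Fib)$. Thus $\cM_{\cJ}$ is a model structure.

Objects of $\cU$ are cofibrant, since morphisms in $\wFib$ are $\cU$-epic. Conversely, $u_X\in\wFib$ for any $X$, by $\cV\subseteq\cT$ and Lemmas~\ref{LemWFS} and \ref{LemVdef}. So a cofibrant object $X$ is a retract of $\omega X$, and belongs to $\cU$. Objects of $\cT$ are fibrant, since the morphisms used to define $\Fib$ are $\cT$-monic. Conversely, a fibrant object $X$ is a retract of $\sigma X$, because $t_X$ is an $\cS$-inflation. An object of $\cZ$ is trivial if and only if it belongs to $\cJ$, by Remark~\ref{RemW}~(4).

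Finally, $\cU$-epic deflations with trivial fibrant cocone belong to $\wFib$ by Lemma~\ref{LemTriv}~(1). If $f\in\wFib$, write $f=rc$ as in Proposition~\ref{PropFactor1}. Then $f$ is a retract of $r$, which is such a deflation by the same lemma.
\end{proof}

\subsection{The correspondence}

\begin{theorem}\label{ThmMain}
Let $\cP=((\cS,\cT),(\cU,\cV))$ be any twin cotorsion pair on any extriangulated category $(\C,\E,\mathfrak{s})$.
\begin{enumerate}
\item[(1)] Let $\cM$ be any model structure compatible with $\cP$. Then $\cJ=\cJ_{\cM}$ is a commuting nucleus, the weak equivalences of $\cM$ form the class $\W_{\cJ}$, and $\sigma\omega$ induces an equivalence
\[ \C[\W_{\cJ}^{-1}]\xrightarrow{\ \simeq\ }\cZ/\cJ. \]
\item[(2)] The assignments $\cJ\mapsto\cM_{\cJ}$ and $\cM\mapsto\cJ_{\cM}$ are mutually inverse bijections between the commuting nuclei of $\cP$ and the standard model structures compatible with $\cP$.
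\end{enumerate}
In particular, commuting nuclei correspond bijectively to the classes of weak equivalences of compatible model structures.
\end{theorem}
\begin{proof}
(1) By Proposition~\ref{PropNec}, it remains to identify the localization $\ell\colon\C\to\C[\W_{\cJ}^{-1}]$. Suppose $f,g\colon X\to Y$ satisfy $f-g=ba$ with $a\colon X\to J$ and $J\in\cJ$. The morphisms $\col{1\\ 0}$ and $\col{1\\ a}$ are sections of the weak equivalence $[1\ 0]\colon X\oplus J\to X$, so they have the same image under $\ell$. Composing with $[g\ b]$, we obtain $\ell(g)=\ell(f)$. Thus $\ell$ factors through $\oC$, and restricts to a functor $\cZ/\cJ\to\C[\W_{\cJ}^{-1}]$. The natural weak equivalences $X\leftarrow\omega X\to\sigma\omega X$, which are invertible in $\oC$ when $X\in\cZ$, show that it is quasi-inverse to the functor induced by $\sigma\omega$.

(2) In view of (1) and Proposition~\ref{PropSuff}, it remains to show $\cM=\cM_{\cJ}$ for a standard $\cM$ with $\cJ=\cJ_{\cM}$. These two model structures have the same weak equivalences by (1). Both being standard, they have the same acyclic fibrations. Hence they have the same cofibrations, and then the same fibrations.
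\end{proof}

\begin{remark}
When both cores are zero, Theorem~\ref{ThmMain} describes the weak equivalences of \emph{all} model structures with cofibrant objects $\cU$ and fibrant objects $\cT$. We do not claim that every compatible model structure is standard.
\end{remark}

\section{Relation with Hovey twin cotorsion pairs}\label{section_Hovey}

We recall the notation of \cite{NP}. An object $X$ belongs to $\cN^i=\Cone(\cV,\cS)$ if there is a conflation $V\to S\to X$ with $V\in\cV$ and $S\in\cS$. It belongs to $\cN^f=\CoCone(\cV,\cS)$ if there is a conflation $X\to V\to S$ with $V\in\cV$ and $S\in\cS$. The pair $\cP$ is a \emph{Hovey twin cotorsion pair} if $\cN^i=\cN^f$, and this class is then denoted by $\cN$. The following is proved in \cite{NP} before Condition~(WIC) is introduced.

\begin{fact}\label{FactHovey}{\rm(\cite[Remarks~4.17, 5.2 and Proposition~5.3]{NP})}
If $\cP$ is a Hovey twin cotorsion pair, then $\cN$ is extension-closed, $\cU\cap\cN=\cS$ and $\cT\cap\cN=\cV$. The two cores coincide, and we denote them by $\cI$.
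\end{fact}

\begin{proposition}\label{PropHovey}
If $\cP$ is a Hovey twin cotorsion pair, then $\cI$ is a commuting nucleus.
\end{proposition}
\begin{proof}
For $U\in\cU$, a $\cU$-inflation from $U$ to an object of $\cV$ is a left $\cI$-approximation. Together with the dual, this shows that $\cI$ is a nucleus. We check condition (3) of Proposition~\ref{PropComm}. Let $X\xrightarrow{j}Z\to S$ be a conflation with $Z\in\cZ$ and $S\in\cS$.

Take an $\E$-triangle $\omega X\xrightarrow{v}I\to U\overset{\rho}{\dashrightarrow}$ with $I\in\cI$ and $U\in\cU$. By Fact~\ref{FactE}~(2), there are conflations $X\to N\to U$ and $V\to I\to N$ with $V\in\cV$, the first of which realizes $(u_X)_*\rho$. The second shows $N\in\cN$. By Fact~\ref{FactE}~(4), $\col{u_X\\ v}$ is an inflation with cone $N$. Thus
\[ k=\col{ju_X\\ v}=(j\oplus\id_I)\circ\col{u_X\\ v}\colon\omega X\to Z\oplus I \]
is an inflation whose cone is an extension of $S$ by $N$, and so belongs to $\cN$. By Fact~\ref{FactE}~(4) again, the cone of $k$ is also an extension of $U$ by $Z$, and so belongs to $\cU$. Hence $k$ is an $\cS$-inflation between objects of $\cU$, and $k\in\W^i$ by Remark~\ref{RemW}~(3). Since $I\cong0$ in $\oC$, it follows that $ju_X\in\W^i$, and so $j\in\W^i$.
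\end{proof}

\begin{theorem}\label{ThmHovey}
For any twin cotorsion pair $\cP$ on any extriangulated category, the following are equivalent.
\begin{enumerate}
\item[(1)] $\cP$ is a Hovey twin cotorsion pair.
\item[(2)] There is a model structure whose cofibrations, acyclic cofibrations, fibrations and acyclic fibrations are the retracts of $\cU$-inflations, $\cS$-inflations, $\cT$-deflations and $\cV$-deflations, respectively.
\end{enumerate}
In this case, the model structure in {\rm(2)} is $\cM_{\cI}$.
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$ Consider $\cM_{\cI}$, which exists by Proposition~\ref{PropHovey}. If $T\in\cT$ is trivial, then $\omega T\in\cI$, so $T\in\cT\cap\cN=\cV$. Dually, trivial objects of $\cU$ belong to $\cS$. Conversely, objects of $\cV$ are trivial by Lemma~\ref{LemVdef}. Since $\cM_{\cI}$ is standard, its acyclic fibrations are the retracts of $\cV$-deflations. By Lemma~\ref{LemTriv}~(2), any elementary cofibration in $\W_{\cI}$ is an $\cS$-inflation. So $\Fib$ is defined by lifting against $\cS$-inflations alone. Now Lemma~\ref{LemWFS} identifies the remaining three classes.

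$(2)\Rightarrow(1)$ We argue as in \cite[Proposition~5.7]{NP}. Objects of $\cN^i$ are trivial. If $X$ is trivial, then $0\to\omega X$ is an acyclic cofibration. So a $\cT$-deflation from an object of $\cS$ to $\omega X$ splits, which gives $\omega X\in\cS$ and $X\in\cN^i$. Thus $\cN^i$ is the class of trivial objects, and dually so is $\cN^f$.
\end{proof}

\begin{remark}
Under Condition~(WIC), the four classes of inflations and deflations in (2) are closed under retracts by \cite[Proposition~5.16]{NP}. Then $\cM_{\cI}$ is the admissible model structure of \cite{NP}.

If $\mu$ is invertible modulo a nucleus, it is invertible modulo any larger one. Hence every nucleus of a Hovey twin cotorsion pair is commuting. Even for such a pair, Theorem~\ref{ThmMain} thus gives one model structure for each functorially finite subcategory of $\cZ$ containing $\cI$.
\end{remark}

\section{Criteria and examples}\label{section_Ex}

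\subsection{Hereditary cotorsion pairs}

A cotorsion pair $(\cU,\cV)$ is \emph{hereditary} if $\cU$ is closed under cocones of deflations and $\cV$ is closed under cones of inflations. Gillespie \cite{G2} showed that two nested hereditary cotorsion pairs with the same core give an abelian model structure, and Zhou \cite{Z} extended this to extriangulated categories. For the existence of a compatible model structure, one hereditary pair is enough and the cores may differ.

\begin{proposition}\label{PropHered}
Let $\cP$ be a twin cotorsion pair which satisfies one of the following conditions.
\begin{itemize}
\item[{\rm (i)}] Any deflation from an object of $\cU$ to an object of $\cS$ has its cocone in $\cU$.
\item[{\rm (ii)}] Any inflation from an object of $\cV$ to an object of $\cT$ has its cone in $\cT$.
\end{itemize}
Then every nucleus is commuting. In particular, this is the case if $(\cS,\cT)$ or $(\cU,\cV)$ is hereditary.
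\end{proposition}
\begin{proof}
Under (i), an $\cS$-inflation with codomain in $\cZ$ has its domain in $\cU$. It belongs to $\W^i$ by Remark~\ref{RemW}~(3), so Proposition~\ref{PropComm} applies. The case (ii) is dual.
\end{proof}

\begin{example}\label{ExHeart}
Let $\cX_1\subseteq\cX_2$ be aisles of $t$-structures on a triangulated category $\C$, and let $\cY_k$ be the right $\mathrm{Hom}$-orthogonal of $\cX_k$. Then
\[ \cP=((\cX_1[1],\cY_1),(\cX_2,\cY_2[-1])) \]
is a twin cotorsion pair whose cores are zero. It satisfies (i), since $\cS[-1]\subseteq\cU$. Thus $\cJ=0$ gives a model structure on $\C$ itself, with homotopy category $\cY_1\cap\cX_2$.

For $\cX_1=\cX_2[1]$, the homotopy category is the heart of the second $t$-structure, and the weak equivalences are the morphisms inverted by $H^0$. If the heart is nonzero, then $\cP$ is not a Hovey twin cotorsion pair. Indeed, we have $\cY_2\subseteq\cT\cap\cN^i$, whereas $\cY_2\not\subseteq\cY_2[-1]=\cV$.
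\end{example}

\begin{example}
Let $\Lambda$ be any Artin algebra and $\C=K^b(\operatorname{proj}\Lambda)$. Let $K^{\ge n}$ and $K^{\le n}$ consist of the objects isomorphic to complexes concentrated in the indicated degrees. Brutal truncations show that
\[ \cP=((K^{\ge0},K^{\le0}),(K^{\ge-1},K^{\le-1})) \]
is a twin cotorsion pair, and it satisfies (i). Here $\cZ$ is the category of two-term complexes, and the cores $\add\Lambda$ and $\add\Lambda[1]$ are different. The subcategory $\cJ=\add(\Lambda\oplus\Lambda[1])$ is a nucleus. Since $H^0$ induces $\cZ/\add\Lambda[1]\simeq\operatorname{mod}\Lambda$, the homotopy category of $\cM_{\cJ}$ is the stable category $\underline{\operatorname{mod}}\,\Lambda$.
\end{example}

\subsection{Krull--Schmidt categories}

Assume that $\cZ$ is Krull--Schmidt. Each morphism $m_X$ in (\ref{EqMu}) is then isomorphic to the direct sum of an isomorphism and a radical morphism $m'_X\colon A_X\to B_X$. Let $\cJ_0$ be the smallest subcategory containing both cores and all the objects $A_X$ and $B_X$.

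\begin{proposition}\label{PropKS}
A nucleus $\cJ$ is commuting if and only if $\cJ_0\subseteq\cJ$. In particular, suppose that $\cZ$ is $\mathrm{Hom}$-finite over a field and has finitely many indecomposable objects up to isomorphism, of which $n$ lie outside $\cJ_0$. Then the model structures compatible with $\cP$ have exactly $2^n$ different classes of weak equivalences.
\end{proposition}
\begin{proof}
The morphism $\mu_X$ is invertible if and only if $m'_X$ is invertible modulo $\cJ$. This holds if $A_X,B_X\in\cJ$. Conversely, let $g$ be an inverse of $m'_X$ modulo $\cJ$. Then $\id-gm'_X$ factors through $\cJ$, and is invertible because $m'_X$ is radical. So $A_X\in\cJ$, and similarly $B_X\in\cJ$. Under the finiteness assumptions, every subcategory of $\cZ$ is functorially finite, and the count follows from Theorem~\ref{ThmMain}.
\end{proof}

Commutation can fail, even when the two cores coincide.

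\begin{example}\label{ExCluster}
Let $\C$ be the cluster category of type $A_2$ \cite{BMRRT}. Its indecomposable objects $X_k$ $(k\in\mathbb{Z}/5)$ satisfy $X_k[1]=X_{k+1}$, and $\E(X_k,X_l)\ne0$ exactly when $l=k\pm1$. The Auslander--Reiten triangles are conflations $X_{k+1}\to X_{k+3}\to X_k$. Put $\cI=\add X_0$ and $\cZ=\add(X_0\oplus X_2\oplus X_3)$. The conflations
\[ X_0\to0\to X_1,\quad X_1\to X_3\to X_0,\quad X_0\to X_2\to X_4,\quad X_4\to0\to X_0 \]
and their direct sums with split conflations show that $((\cI,\cZ),(\cZ,\cI))$ is a twin cotorsion pair. They also show that we can take $m_{X_1}\colon0\to X_3$ and $m_{X_4}\colon X_2\to0$. Hence $\cJ_0=\cZ$, and in any compatible model structure all morphisms are weak equivalences.
\end{example}

\subsection{One cotorsion pair}

Beligiannis and Reiten \cite{BR} constructed a model structure from one hereditary cotorsion pair with contravariantly finite core. This was extended to exact and extriangulated categories in \cite{CLZ,HZZZ}, and to weak cotorsion pairs in \cite{EHW}. For the classes of morphisms used there, heredity is necessary \cite{CLZ}. With the factorization of Proposition~\ref{PropStep}, it can be dropped.

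\begin{theorem}\label{ThmOne}
Let $(\cU,\cV)$ be any cotorsion pair on $\C$, and let $\cJ$ be a subcategory with $\cU\cap\cV\subseteq\cJ\subseteq\cU$. The following are equivalent.
\begin{enumerate}
\item[(1)] $\cJ$ is functorially finite in $\cU$.
\item[(2)] There is a model structure $\cM$ on $\C$ with $\cJ_{\cM}=\cJ$, whose cofibrant objects form $\cU$, and in which every object is fibrant.
\end{enumerate}
In this case, $\cM$ can be chosen with homotopy category $\cU/\cJ$.
\end{theorem}
\begin{proof}
$(2)\Rightarrow(1)$ follows from Lemma~\ref{LemModel}~(1).

$(1)\Rightarrow(2)$ Let $\W$ be the class of $\cU$-equivalences, let $\Fib$ be the class of $\cJ$-epic morphisms, and put $\Cof=\LLP(\Fib\cap\W)$. The 2-out-of-3 and retract axioms are clear. By the dual of the first part of the proof of Lemma~\ref{LemTriv}~(2), a $\cJ$-epic $\cU$-equivalence is $\cU$-epic. Thus $\Fib\cap\W$ is the class of $\cU$-epic $\cU$-equivalences, and Proposition~\ref{PropStep} gives one of the two factorizations.

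For the other, let $f\colon A\to B$ be any morphism. Composing a right $\cJ$-approximation of $\omega B$ with $u_B$, we obtain a right $\cJ$-approximation $e\colon J\to B$. Then $f=[f\ e]\circ\col{1\\ 0}$, with $[f\ e]\in\Fib$ and $\col{1\\ 0}\in\LLP(\Fib)\cap\W$. If $f\in\Cof\cap\W$, then $[f\ e]\in\Fib\cap\W$, and $f\in\LLP(\Fib)$ by the retract argument. Hence we have a model structure, and every object is fibrant. The cofibrant objects, the trivial objects of $\cU$ and the homotopy category are identified as in Proposition~\ref{PropSuff} and Theorem~\ref{ThmMain}~(1), with the identity in place of $\sigma$.
\end{proof}

\begin{remark}
The core $\cU\cap\cV$ is always covariantly finite in $\cU$, so Theorem~\ref{ThmOne} applies to it whenever it is contravariantly finite. For example, let $\cI$ be a functorially finite rigid subcategory of a $\mathrm{Hom}$-finite Krull--Schmidt $2$-Calabi--Yau triangulated category $\C$, and put $\cZ=\{X\mid\E(X,\cI)=0\}$. Then $(\cZ,\cI)$ is a cotorsion pair with core $\cI$, by \cite[Proposition~2.3]{IY}. Thus the Iyama--Yoshino reduction $\cZ/\cI$ is the homotopy category of a model structure on the whole of $\C$. Example~\ref{ExCluster} shows that, in general, $\cZ$ cannot be taken as the class of fibrant objects at the same time.
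\end{remark}

\end{document}
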